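\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uy}{\underline{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathbf{w}}

\begin{document}

\title{On finite noncommutative polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be algebraically closed of characteristic zero. \v Spenko proved that the values of a noncommutative polynomial which is not an identity of $M_n(F)$ fall into finitely many similarity classes up to scalars exactly when some power of the polynomial is central, and she described these classes. We give a short proof that needs only linear algebra. It uses neither the generic division algebra nor the existence of central polynomials. We also give a short, self-contained proof of her theorem on standard open sets as images of polynomials.
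\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary: 16R30; Secondary: 15A24, 16S50.}
\maketitle

\section{Introduction}

Fix an integer $n\ge2$ and an algebraically closed field $F$ of characteristic $0$, and write $M_n=M_n(F)$. For $f\in F\langle x_1,\dots,x_d\rangle$, let $\im(f)$ be the set of values of $f$ on $M_n^d$. This note is about the following question:

\smallskip
\centerline{\em How small can the image of a noncommutative polynomial be?}

\smallskip
\noindent
An image is always a union of similarity classes. Over a finite field, every such union that contains $0$ is an image, by a theorem of Chuang \cite{Ch}. Over $F$ the situation is much more rigid, as \v Spenko \cite{Sp} discovered.

We use her terminology. Put $a^\sim=\{\lambda tat^{-1}\mid \lambda\in F,\ t\in GL_n\}$, and call $f$ {\em finite on $M_n$} if $\im(f)\ne\{0\}$ and finitely many sets $a^\sim$ cover $\im(f)$. A polynomial is {\em central} if its values are scalar matrices, not all zero. We say that $f$ is {\em $j$-central} if $j$ is the least positive integer for which $f^j$ is central. For $j\mid n$, let $\w_j\in M_n$ be a diagonal matrix in which each $j$-th root of unity occurs $n/j$ times. The first main result of \cite{Sp} reads as follows.

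\begin{theorem}[Theorem \ref{finite}, Corollary \ref{powers}]\label{A}
A polynomial $f$ is finite on $M_n$ if and only if it is $j$-central for some divisor $j$ of $n$. If so, there are nilpotent matrices $n_2,\dots,n_k$ with
\[
\im(f)\subseteq \w_j^\sim\cup n_2^\sim\cup\dots\cup n_k^\sim,
\]
and $\im(f^{j+1})\subseteq\w_j^\sim$.
\end{theorem}

The proof in \cite{Sp}, the only earlier one known to us, takes place in the generic division algebra $UD(n)$. It depends on two substantial theorems. One is Amitsur's theorem that generic matrices generate a domain \cite[Theorem 3.2.6]{Row}. The other is the expression of the trace as a quotient of central polynomials \cite[Section 1.4]{Row}. Kanel-Belov, Malev and Rowen had used the same two theorems for a closely related argument with $n=2$ \cite[proof of Theorem 1]{KMR12}.

The proof given here needs neither. Their place is taken by one observation (Lemma \ref{key}): in suitable coordinates, every nonzero coefficient of a polynomial map commuting with conjugation is an invertible matrix. From \cite{Sp} we keep the idea of looking at the first power $f^j$ with nonzero trace and comparing it with multiples of that trace. However, we show that $f^j$ is central from a single product of determinants in a commutative polynomial ring. This replaces the auxiliary trace identities and the two successive factorizations in $UD(n)$. The multiplicities of the eigenvalues are then read off from one trace.

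The second main result of \cite{Sp} concerns large images. A {\em standard open set} is a set $D(p)=\{a\in M_n\mid p(a)\ne0\}$, where $p$ is a polynomial in the matrix entries.

\begin{theorem}[Theorem \ref{open}]\label{B}
If a standard open set $U$ is stable under conjugation and under multiplication by nonzero scalars, then $U\cup\{0\}$ is the image of a homogeneous polynomial.
\end{theorem}

This is proved in Section \ref{sopen}, independently of Theorem \ref{A}. As in \cite{Sp}, and in \cite{KMR12} for $n=2$, we multiply a variable by a suitable central polynomial. The main simplification concerns the invariance of $p$ under conjugation. Both proofs of it in \cite{Sp} use the Nullstellensatz, whereas we only use that a polynomial in one variable without roots is constant.

\section{Preliminaries}

Since $F$ is infinite, we identify polynomial functions on $M_n^d$ with commutative polynomials in $dn^2$ variables. They form an integral domain. We call a polynomial map $h:M_n^d\to M_n$ {\em equivariant} if
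\[
h(ta_1t^{-1},\dots,ta_dt^{-1})=t\,h(a_1,\dots,a_d)\,t^{-1}\qquad(t\in GL_n,\ a_i\in M_n).
\]
For instance, $g-\gamma\tr(g)\one$ is equivariant for every noncommutative polynomial $g$ and every $\gamma\in F$.

\begin{lemma}\label{key}
If $h$ is equivariant and $h\neq0$, then $\det(h)\ne0$ as a polynomial function.
\end{lemma}

\begin{proof}
Let $\mu$ be a primitive $n$-th root of unity, let $u=\diag(1,\mu,\dots,\mu^{n-1})$, and let $v$ be the cyclic shift $e_i\mapsto e_{i+1}$ of the standard basis of $F^n$. Then $uv=\mu vu$ and $u^n=v^n=\one$. So the conjugations by $u$ and by $v$ are commuting linear operators of finite order on $M_n^d$. Choose linear coordinates $z_1,\dots,z_{dn^2}$ on $M_n^d$ in which both are diagonal, and expand $h$ in monomials:
\[
h=\sum_\alpha z^\alpha b_\alpha,\qquad b_\alpha\in M_n.
\]
Conjugating the arguments by $t\in\{u,v\}$ multiplies each monomial by a nonzero scalar. By equivariance, $tb_\alpha t^{-1}\in F^\times b_\alpha$. Hence $\ker b_\alpha$ is stable under $u$ and $v$. A nonzero subspace stable under $u$ contains some $e_i$, and if it is also stable under $v$ it contains them all. Thus every nonzero $b_\alpha$ is invertible.

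Let $\alpha$ be the lexicographically largest exponent with $b_\alpha\ne0$. Then the coefficient of $z^{n\alpha}$ in $\det(h)$ is $\det(b_\alpha)\ne0$.
\end{proof}

The statement of the lemma is known. It is usually obtained by writing equivariant maps in terms of traces \cite{Pr} and embedding them in $UD(n)$; see \cite[Proposition 1]{KMR12}. The proof above is a matrix form of the classical leading term argument for generic symbol algebras, which is applied to power-central polynomials in \cite[Section 2]{KMR16}. The Weyl matrices $u,v$ have also been used to study images of multilinear polynomials \cite{DK,Vi}.

\section{Finite polynomials}

We begin with the easy implication, which is argued as in \cite{Sp}.

\begin{lemma}\label{easy}
A polynomial with a central power $f^j$, $j\ge1$, is finite on $M_n$.
\end{lemma}

\begin{proof}
Clearly $\im(f)\ne\{0\}$. Each value of $f$ is nilpotent or is a scalar multiple of a matrix $c$ with $c^j=\one$. Nilpotent matrices and such matrices $c$ have only finitely many Jordan forms.
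\end{proof}

\begin{theorem}\label{finite}
A polynomial $f$ is finite on $M_n$ if and only if it is $j$-central for some divisor $j$ of $n$. If so, each $b\in\im(f)$ satisfies $b^j=0$ or is similar to $\lambda\w_j$ for some $\lambda\ne0$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{easy}, we may assume that $f$ is finite. By Lemma \ref{key} it has an invertible value. By the Cayley--Hamilton theorem, $\one$ is a linear combination of positive powers of this value, so these powers do not all have trace zero. Let $j\ge1$ be least such that the polynomial function $\tau=\tr(f^j)$ is nonzero.

The eigenvalues of $b^j/\tr(b^j)$ do not change when $b$ is conjugated or multiplied by a nonzero scalar. As $f$ is finite, the eigenvalues of all the matrices $f(\ua)^j/\tau(\ua)$, where $\ua\in M_n^d$ and $\tau(\ua)\ne0$, therefore form a finite set $\Gamma$. Thus
\[
\tau\cdot\prod_{\gamma\in\Gamma}\det\big(f^j-\gamma\tau\one\big)=0
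\]
at every point of $M_n^d$. Since $\tau\neq 0$, one of the determinants vanishes identically. For the corresponding $\gamma$, Lemma \ref{key} gives $f^j=\gamma\tau\one$. So $f^j$ is central. The powers $f^i$ with $1\le i<j$ have trace zero and so are not central. Hence $f$ is $j$-central.

Now let $b\in\im(f)$ and $b^j\ne0$; the invertible value is one such $b$. Write $b^j=\lambda^j\one$ with $\lambda\neq0$. Then $b$ is diagonalizable and its eigenvalues are roots of $x^j-\lambda^j$. For any root $\rho$, the polynomial $\frac1j\sum_{i=0}^{j-1}(x/\rho)^i$ equals $1$ at $\rho$ and $0$ at the other roots. So the multiplicity of $\rho$ as an eigenvalue of $b$ is
\[
\frac1j\sum_{i=0}^{j-1}\rho^{-i}\tr(b^i)=\frac{\tr(\one)}{j}=\frac nj .
\]
Therefore $j$ divides $n$ and $b$ is similar to $\lambda\w_j$.
\end{proof}

\begin{corollary}\label{powers}
Let $f$ be $j$-central, and let $n_2,\dots,n_k$ be the nilpotent matrices in Jordan form. Then $\im(f)\subseteq\w_j^\sim\cup n_2^\sim\cup\dots\cup n_k^\sim$, and $\im(f^m)\subseteq(\w_j^m)^\sim$ for all $m\ge j$. In particular, $\im(f^{j+1})\subseteq\w_j^\sim$.
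\end{corollary}

\begin{proof}
Apply Theorem \ref{finite}, noting that $b^j=0$ implies $b^m=0$ and that $\w_j^{j+1}=\w_j$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Standard open sets as images}\label{sopen}

We first describe the equation of the open set; compare \cite[Theorem 4.5]{Sp}. Matrix units are denoted by $e_{kl}$.

\begin{lemma}\label{inv}
Let $p\ne0$, and suppose that $U=D(p)$ is stable under conjugation and under multiplication by nonzero scalars. Then $p$ is homogeneous, and $p(a)=P(\tr(a),\dots,\tr(a^n))$ for some polynomial $P$.
\end{lemma}

\begin{proof}
Choose $a$ at which $p$ and its lowest and highest nonzero homogeneous components are all nonzero. The polynomial $s\mapsto p(sa)$ has no nonzero root, so it is a monomial. Hence these two components have the same degree, and $p$ is homogeneous.

For any $a\in U$ and $k\ne l$, the polynomial
\[
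s\mapsto p\big((\one+se_{kl})\,a\,(\one-se_{kl})\big)
\]
has no root, so it is constant. The matrices $\one+se_{kl}$ generate $SL_n$, and $GL_n=F^\times SL_n$. Thus $p(tat^{-1})=p(a)$ for all $t\in GL_n$ and $a\in U$. For $a\notin U$ both sides vanish. In particular, the restriction of $p$ to diagonal matrices is symmetric, and so it is a polynomial $P$ in the first $n$ power sums. The required formula then holds for diagonalizable matrices, and by density for all matrices.
\end{proof}

To turn traces into noncommutative polynomials we use Razmyslov's central polynomial \cite{Ra}. For completeness we include the well-known proof by dual bases.

\begin{lemma}\label{raz}
Let $q=n^2$. There are a multilinear noncommutative polynomial $g(x,\uy)$ in $1+2q$ variables and a surjective function $\delta:M_n^{2q}\to F$ such that
\[
g(a,\ub)=\delta(\ub)\tr(a)\one\qquad(a\in M_n,\ \ub\in M_n^{2q}).
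\]
\end{lemma}

\begin{proof}
Write $\uy=(y_1,\dots,y_q,y_1',\dots,y_q')$ and put
\[
\delta=\sum_{\sigma\in S_q}\sgn(\sigma)\tr\big(y_{\sigma(1)}y_1'\cdots y_{\sigma(q)}y_q'\big).
\]
If $y_i=e_{k_il_i}$ runs through all the matrix units and $y_i'=e_{l_ik_{i+1}}$, where $k_{q+1}=k_1$, then only the identity permutation contributes and $\delta=1$. Being multilinear, $\delta$ is therefore surjective.

Rotating each product under the trace, we can write $\delta=\tr(y_ig_i)$, where $g_i$ is a multilinear noncommutative polynomial in the variables other than $y_i$. As $\delta$ is alternating in $y_1,\dots,y_q$, we have $\tr(y_kg_i)=0$ for $k\ne i$. So wherever $\delta\ne0$, the matrices $y_i$ and $y_i^*=g_i/\delta$ form dual bases of $M_n$ for the trace form. The sum $\sum_iy_iay_i^*$ is the same for all pairs of dual bases, and so it equals $\sum_{k,l}e_{kl}ae_{lk}=\tr(a)\one$. Thus $g=\sum_iy_ixg_i$ satisfies the required identity where $\delta\ne0$, and by density everywhere.
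\end{proof}

\begin{theorem}\label{open}
If $U=D(p)$ is stable under conjugation and under multiplication by nonzero scalars, then $U\cup\{0\}=\im(f)$ for a homogeneous noncommutative polynomial $f$.
\end{theorem}

\begin{proof}
If $p$ is constant, take $f=0$ or $f=x$. Otherwise, by Lemma \ref{inv}, $p$ is homogeneous of some degree $m\ge1$ and $p(a)=P(\tr(a),\dots,\tr(a^n))$. Give the $k$-th variable of $P$ weight $k$. The formula remains true if we keep only the monomials of $P$ of weight $m$, and we do so. With $g$ and $\delta$ as in Lemma \ref{raz}, put
\[
c_k=g(x^k,\uy)\Big(\frac1n\,g(1,\uy)\Big)^{k-1},\qquad f=P(c_1,\dots,c_n)\,x,
\]
where the factors in each monomial of $P$ are taken in any fixed order. Each $c_k$ is homogeneous of degree $k(2q+1)$, so $f$ is homogeneous. Since $c_k(a,\ub)=\delta(\ub)^k\tr(a^k)\one$, we get
\[
f(a,\ub)=\delta(\ub)^m\,p(a)\,a .
\]
All these values lie in $U\cup\{0\}$, and $a=0$ gives the value $0$. Given $a\in U$, choose $\ub$ with $\delta(\ub)^m=p(a)^{-1}$. Then $f(a,\ub)=a$.
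\end{proof}

\end{document}
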